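# A short proof of the concentration comparison for the singular fractional Dirichlet problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandolini, de Bonis, Ferone and Volzone proved two mass concentration comparisons for the equation $(-\Delta)^su=f\,u^{-\gamma}$. We prove both by one short argument. We replace the singular kernel by a bounded one, for which the comparison follows from Riesz's rearrangement inequality and the layer-cake formula. The proof starts from the definition of weak solution. It uses no approximating boundary value problems, no special functions, and no regularity, uniqueness or symmetry theorem.

## 1. Introduction

### The result

Let $0<s<1$ and $\gamma>0$. Let $\Omega\subset\mathbb R^N$ be a bounded open set with Lipschitz boundary, and let $0\le f\in L^1(\Omega)$. Consider
$$
(-\Delta)^su=\frac{f}{u^\gamma}\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^N\setminus\Omega. \tag{P}
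$$
Functions on $\Omega$ are extended by zero. We write $B_r$ for the open ball of radius $r$ centred at $0$, and define $R$ by $|B_R|=|\Omega|$. The symmetric decreasing rearrangement of $\phi\ge0$ is $\phi^\star$.

Let $K(z)=c_{N,s}|z|^{-N-2s}$ be the kernel of $L=(-\Delta)^s$. Thus
$$
L\phi(x)=\frac12\int\big(2\phi(x)-\phi(x+z)-\phi(x-z)\big)K(z)\,dz
$$
for $\phi\in C_b^2$, the $C^2$ functions that are bounded together with their derivatives. Put
$$
\mathcal E(\phi,\psi)=\frac12\iint(\phi(x)-\phi(y))(\psi(x)-\psi(y))K(x-y)\,dx\,dy,
$$
and let $X=\{\phi\in H^s(\mathbb R^N):\phi=0\text{ a.e. outside }\Omega\}$.

As in [1, 8], a *weak solution* of (P) is a function $u\in H^s_{\rm loc}(\Omega)\cap L^1(\Omega)$, positive in $\Omega$, such that
$$
u^q\in X\ \text{ for } q=\max\{1,\tfrac{\gamma+1}2\},\qquad F:=fu^{-\gamma}\in L^1_{\rm loc}(\Omega),
$$
and such that equality holds in
$$
\mathcal E(u,\varphi)\le\int_\Omega F\varphi\qquad\text{for all }0\le\varphi\in C_c^\infty(\Omega). \tag{1}
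$$
If only the inequality is required, we call $u$ a *weak subsolution*.

For $v\in L^1(\mathbb R^N)$, the statement "$Lv\ge G$ in $B_R$" means that $G\in L^1_{\rm loc}(B_R)$ and $\int v\,L\varphi\ge\int G\varphi$ for all $0\le\varphi\in C_c^\infty(B_R)$.

**Theorem.** *Let $u$ be a weak subsolution of* (P), *and let $0\le v\in L^1(\mathbb R^N)$.*

**(A)** *If $f\in L^\infty(\Omega)$, $v>0$ in $B_R$, and $Lv\ge\|f\|_\infty v^{-\gamma}$ in $B_R$, then*
$$\int_{B_r}u^\star\le\int_{B_r}v\qquad\text{for all }r>0.$$

**(B)** *If $Lv\ge(\gamma+1)f^\star$ in $B_R$, then*
$$\int_{B_r}(u^\star)^{\gamma+1}\le\int_{B_r}v\qquad\text{for all }r>0.$$

Take $v$ to be the solution of the corresponding equation in $B_R$ with zero exterior data. Since $\int_{B_r}v\le\int_{B_r}v^\star$, parts (A) and (B) give Theorems 1.1 and 1.2 of [1] in full. Section 6 checks that these solutions satisfy our hypotheses.

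### Previous work

Comparison by symmetrization goes back to Talenti [19]. The local version of (P) was treated by Brandolini, Chiacchio and Trombetti [7]. For linear fractional equations, concentration comparison was first obtained through the extension problem [10, 18], and then directly by Ferone and Volzone [13].

For solutions, (A) and (B) are due to Brandolini, de Bonis, Ferone and Volzone [1], and theirs is the simplest earlier proof I know. It has the following ingredients.

1. Both equations are regularized. The limits are identified by the existence and uniqueness theory of [6, 8].
2. The energy is symmetrized by Gaussian subordination and the Almgren–Lieb extension [3] of Riesz's inequality.
3. The result is written in polar coordinates and split into four singular integrals. These are handled with a hypergeometric formula for the kernel and with $C^s$ regularity up to the boundary [17].
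4. The inequality is extended from level sets to all balls as in [13], and radial monotonicity of the solution on the ball is taken from [11].
5. A contradiction is reached at a maximum point of the difference of concentrations.

For (B), the argument is repeated with a different test function.

The maximum argument is used again in the parabolic sequel [2]. For *linear* equations with $L^2$ data and general kernels, Ferone, Piscitelli and Volzone [12] removed the hypergeometric functions. They use the generalized Riesz inequality, a nonlocal coarea formula, and the monotonicity of two auxiliary potentials.

### What is new

The contribution is the proof. The extension to subsolutions, and to distributional supersolutions that need not be radial, is a by-product. There are three steps.

- Integrated over a superlevel set of $u$, the inequality $Lu\le F$ survives *with no error* when $K$ is replaced by $\min\{K,n\}$ (Lemma 1).
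- For this bounded kernel, $u$ can be compared with an arbitrary bounded function $V$ with $\inf V>0$. The error is controlled, uniformly in $n$, by the $L^1$ amount by which $V$ fails to be a supersolution (Lemma 2).
- After mollification and a slight dilation, $v$ becomes such a $V$ with small error (Section 5).

This removes ingredients 1–4 above. Apart from basic real analysis, we quote only Riesz's inequality and the density of $C_c^\infty(\Omega)$ in $X$.

Several ideas are borrowed. Maximizing the difference of concentrations, and bounding the singular term there by a tangent line, come from [1], which credits the maximum technique to [4]. Riesz's inequality was applied to linear equations with integrable kernels by Galiano [15]. Reduction to integrable kernels appears in probabilistic form in Bañuelos and Méndez-Hernández [5]. The pointwise convexity inequality in Lemma 1 is that of Córdoba and Córdoba [9]. The truncation of test functions used there is a standard device for singular equations; compare [8]. No result of these papers is assumed.

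## 2. Tools

### The truncated operator

For $n\ge1$ let $K_n=\min\{K,n\}$ and $\kappa_n=\int K_n$. The kernel $K_n$ is bounded, integrable and symmetric decreasing. Define $L_n$ and $\mathcal E_n$ by putting $K_n$ in place of $K$, so that
$$L_n\phi=\kappa_n\phi-K_n*\phi .$$
By Fubini's theorem,
$$
\mathcal E_n(\phi,\psi)=\int\psi\,L_n\phi=\int\phi\,L_n\psi\qquad(\phi\in L^1,\ \psi\in L^\infty). \tag{2}
$$
By Taylor's formula,
$$
\|L\phi-L_n\phi\|_\infty\le\|D^2\phi\|_\infty\int_{\{K>n\}}|z|^2K(z)\,dz\longrightarrow0\qquad(\phi\in C_b^2). \tag{3}
$$

### Rearrangements

Riesz's inequality [16, Theorem 3.7] states that
$$\int a\,(b*c)\le\int a^\star\,(b^\star*c^\star)$$
for nonnegative measurable functions $a,b,c$ vanishing at infinity. We also use the layer-cake formula $\phi=\int_0^\infty\mathbf 1_{\{\phi>\sigma\}}\,d\sigma$ for $\phi\ge0$.

A convolution of two symmetric decreasing functions is symmetric decreasing. Indeed, by layer cake it suffices that $|B_a\cap(x+B_b)|$ be nonincreasing in $|x|$. This holds on each line parallel to $x$, where we intersect two intervals of fixed lengths whose centres are $|x|$ apart.

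Let $B$ be a centred ball, let $0\le\chi\le1$ with $\int\chi=|B|$, and let $0\le\phi\in L^1$. Then
$$
\int\chi\phi\le\int_B\phi^\star,\qquad\qquad\int\chi\,(K_n*\phi)\le\int_BK_n*\phi^\star. \tag{4}
$$
The first inequality follows by integrating
$$\int_{\{\phi>\sigma\}}\chi\le\min\{|B|,|\{\phi>\sigma\}|\}=|B\cap\{\phi^\star>\sigma\}|$$
over $\sigma>0$. For the second, use Riesz's inequality and then apply the first to $\chi^\star$ and the symmetric decreasing function $K_n*\phi^\star$.

### Test functions

Since $\partial\Omega$ is Lipschitz, $C_c^\infty(\Omega)$ is dense in $X$ for the $H^s(\mathbb R^N)$ norm [14].

Inequality (1) extends to all bounded $0\le\varphi\in X$ with compact support in $\Omega$. To see this, take a compact neighbourhood $S\subset\Omega$ of the support and an open set $U$ with $S\subset U\Subset\Omega$. Then $\mathcal E(u,\varphi)$ is the sum of its part over $U\times U$, where $u\in H^s(U)$, and
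$$
\int_S\varphi(x)\Big[\int_{\mathbb R^N\setminus U}(u(x)-u(y))K(x-y)\,dy\Big]dx.
$$
Both parts converge absolutely, and the bracket is in $L^1(S)$ because $u\in L^1$. The mollifications of $\varphi$ converge to $\varphi$ in $H^s$ and boundedly a.e., so both sides of (1) pass to the limit.

## 3. The inequality on superlevel sets

We treat the two parts of the theorem together, with the following notation.

| | $w$ | $g(a)$ | $h$ |
|---|---|---|---|
| (A) | $u$ | $\Vert f\Vert_\infty\,a^{-\gamma}$ | $0$ |
| (B) | $u^{\gamma+1}$ | $0$ | $(\gamma+1)f$ |

In both cases $w$ and $h$ are nonnegative, vanish outside $\Omega$, and are integrable, since $u^{2q}\in L^1$ and $\gamma+1\le2q$. The function $g$ is nonnegative, smooth, convex and nonincreasing on $(0,\infty)$. We are given that $Lv\ge g(v)+h^\star$ in $B_R$, and we must show that $\int_{B_r}w^\star\le\int_{B_r}v$.

**Lemma 1.** *For all $n\ge1$ and $t>0$,*
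$$
\int_{\{w>t\}}L_nw\le\int_{\{w>t\}}\big(g(w)+h\big). \tag{5}
$$

*Proof.* The function $(u-t)_+$ is a Lipschitz function of $u^q$ and vanishes outside $\Omega$, so it lies in $X$. Hence so does $\psi=\min\{k(u-t)_+,1\}$, for each $k\ge1$. We first check that
$$
\mathcal E(u,\psi)\le\int_\Omega F\psi. \tag{6}
$$
Choose $\varphi_j\in C_c^\infty(\Omega)$ converging to $\psi$ in $H^s$ and a.e., and put $\psi_j=\min\{\psi,|\varphi_j|\}$. These functions are bounded in $H^s$ and converge to $\psi$ a.e. and in $L^2$, hence weakly in $H^s$. They are admissible in (1), so
$$
\mathcal E\big((u-t)_+,\psi_j\big)+\mathcal E\big(\min\{u,t\},\psi_j\big)=\mathcal E(u,\psi_j)\le\int_\Omega F\psi .
$$
The first term passes to the limit by weak convergence. The second has a nonnegative integrand, because $\psi_j\ge0$ vanishes wherever $\min\{u,t\}<t$. Fatou's lemma gives (6).

Since $\psi$ is a nondecreasing function of $u$, we have $(u(x)-u(y))(\psi(x)-\psi(y))\ge0$. Lowering the kernel therefore lowers the form:
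$$
\int\psi\,L_nu=\mathcal E_n(u,\psi)\le\mathcal E(u,\psi)\le\int_\Omega F\psi .
$$
Let $k\to\infty$. As $L_nu\in L^1$ and $F\le t^{-\gamma}f$ on $\{u>t\}$, dominated convergence gives
$$
\int_{\{u>t\}}(L_nu-F)\le0\qquad\text{for all }t>0. \tag{7}
$$
In case (A) we have $F\le g(u)$, so (5) follows.

In case (B), convexity gives $w(x)-w(y)\le(\gamma+1)u(x)^\gamma(u(x)-u(y))$. Integrating against $K_n(x-y)\,dy$, we get
$$
L_nw-h\le(\gamma+1)\,u^\gamma\,(L_nu-F)\qquad\text{in }\Omega.
$$
The right side is integrable, because $u^{\gamma+1}$ and $f$ are integrable and $K_n*u$ is bounded. The superlevel sets of $u^\gamma\mathbf 1_{\{u>t\}}$ have the form $\{u>t'\}$ with $t'\ge t$. By layer cake and (7), the right side has a nonpositive integral over $\{u>t\}=\{w>t^{\gamma+1}\}$. Since $t>0$ is arbitrary, this proves (5). ∎

## 4. Comparison for a bounded kernel

Let $\tau=\int_{\mathbb R^N\setminus B_R}K_1$. This constant is positive and does not depend on $n$.

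**Lemma 2.** *Let $V$ be a bounded measurable function on $\mathbb R^N$ with $\inf V>0$. Then, for every $n\ge1$,*
$$
\tau\,\sup_{r\ge0}\int_{B_r}(w^\star-V)\le\int_{B_R}\big(g(V)+h^\star-L_nV\big)_+ .
$$

*Proof.* Put $d=w^\star-V$. Since $d<0$ outside $B_R$, the continuous function $r\mapsto\int_{B_r}d$ attains its supremum $M$ at some $r\in[0,R]$. We may assume $M>0$, so that $r>0$. Write $B=B_r$. By maximality,
$$
\int_{B_\rho}d\le M\quad(\rho\ge0),\qquad\qquad\int_{B\setminus B_\rho}d\ge0\quad(0\le\rho<r). \tag{8}
$$
In particular, the mean of $w^\star$ over each annulus $B\setminus B_\rho$ is at least $\inf V$. Since $w^\star$ is radially nonincreasing,
$$t:=\inf_Bw^\star\ge\inf V>0 .$$

*Step 1: symmetrization.* We have $\{w^\star>t\}\subset B\subset\{w^\star\ge t\}$. So there is $\theta\in[0,1]$ for which
$$\chi=(1-\theta)\mathbf 1_{\{w>t\}}+\theta\,\mathbf 1_{\{w\ge t\}}$$
has integral $|B|$. Letting the level increase to $t$ in (5) shows that (5) also holds on $\{w\ge t\}$. Hence
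$$
\int\chi\,\big(\kappa_nw-g(w)\big)\le\int\chi\,(K_n*w+h).
$$
By equimeasurability, the left side equals $\int_B(\kappa_nw^\star-g(w^\star))$. By (4), the right side is at most $\int_B(K_n*w^\star+h^\star)$. Thus
$$
\int_BL_nw^\star\le\int_B\big(g(w^\star)+h^\star\big). \tag{9}
$$

*Step 2: the operator.* The function $K_n*\mathbf 1_B$ is integrable and symmetric decreasing, with maximum value $\int_BK_n$. Its superlevel sets are centred balls. Layer cake and the first inequality in (8) give
$$
\int_BK_n*d=\int(K_n*\mathbf 1_B)\,d\le M\int_BK_n .
$$
Therefore
$$
\int_BL_nd\ \ge\ M\Big(\kappa_n-\int_BK_n\Big)\ \ge\ \tau M. \tag{10}
$$

*Step 3: the nonlinearity.* On $B$, the function $b=-g'(w^\star)$ is nonnegative and radially nondecreasing. It is bounded because $w^\star\ge t$ there. Up to null sets, its superlevel sets are annuli $B\setminus B_\rho$. Layer cake and the second inequality in (8) give $\int_Bb\,d\ge0$. By convexity $g(V)\ge g(w^\star)+b\,d$, so
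$$
\int_Bg(w^\star)\le\int_Bg(V). \tag{11}
$$

Combining (10), (9) and (11), we obtain
$$
\tau M\le\int_B(L_nw^\star-L_nV)\le\int_B\big(g(V)+h^\star-L_nV\big).
$$
Since $B\subset B_R$, the lemma follows. ∎

## 5. Proof of the theorem

Let $0<\varepsilon<R$ and $\lambda=1-\varepsilon/R$. Let $\eta_\varepsilon\ge0$ be a standard mollifier supported in $B_\varepsilon$. Define
$$
V_\varepsilon(x)=\varepsilon+\lambda^{-2s}(\eta_\varepsilon*v)(\lambda x),\qquad h_\varepsilon(x)=(\eta_\varepsilon*h^\star)(\lambda x).
$$
Then $V_\varepsilon\in C_b^2$ and $V_\varepsilon\ge\varepsilon$. As $\varepsilon\to0$, we have $V_\varepsilon\to v$ and $h_\varepsilon\to h^\star$ in $L^1_{\rm loc}(\mathbb R^N)$.

Fix $x\in B_R$. The function $\varphi=\eta_\varepsilon(\lambda x-\cdot)$ is a probability density in $C_c^\infty(B_R)$, and $\int v\varphi\le V_\varepsilon(x)$. The operator $L$ annihilates constants, is homogeneous of order $2s$, and commutes with convolution. Hence
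$$
LV_\varepsilon(x)=\int v\,L\varphi\ \ge\ \int\big(g(v)+h^\star\big)\varphi\ \ge\ g(V_\varepsilon(x))+h_\varepsilon(x).
$$
The last step uses Jensen's inequality and the monotonicity of $g$.

Lemma 2 with $V=V_\varepsilon$ now gives, for every $r>0$,
$$
\tau\int_{B_r}(w^\star-V_\varepsilon)\le\|h^\star-h_\varepsilon\|_{L^1(B_R)}+|B_R|\,\|LV_\varepsilon-L_nV_\varepsilon\|_\infty .
$$
Let $n\to\infty$, using (3), and then let $\varepsilon\to0$. We obtain $\int_{B_r}w^\star\le\int_{B_r}v$. This is (A) in the first case. It is (B) in the second, since $(u^{\gamma+1})^\star=(u^\star)^{\gamma+1}$. ∎

## 6. The solutions in [1] satisfy the hypotheses

Let $v$ be a weak solution of either symmetrized problem. Then $0\le v\in H^s_{\rm loc}(B_R)\cap L^1(\mathbb R^N)$. For $\varphi\in C_c^\infty(B_R)$, the integral $\mathcal E(v,\varphi)$ converges absolutely, as in Section 2. Dominated convergence, (2) and (3) give
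$$
\mathcal E(v,\varphi)=\lim_{n\to\infty}\mathcal E_n(v,\varphi)=\lim_{n\to\infty}\int v\,L_n\varphi=\int v\,L\varphi .
$$
So $v$ satisfies its equation in the distributional sense required by the theorem. This completes the proof of Theorems 1.1 and 1.2 of [1].

When $f$ is merely integrable, solutions may have infinite energy, and the usual generalized notions are covered too.

- The solution of $Lv=(\gamma+1)f^\star$ is then the Green potential of the datum, equivalently the increasing limit of the solutions with truncated data. It is a nonnegative integrable distributional solution, so (B) applies.
- One may define $u$ as the increasing limit of the positive solutions $u_k\in X\cap L^\infty$ of $Lu_k=\min\{f,k\}(u_k+1/k)^{-\gamma}$. Each $u_k$ is a weak subsolution of (P). The theorem applies to each $u_k$ and passes to $u$ by monotone convergence.
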